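# Multi-point and quantum Schlesinger transformations on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manojlović and Samtleben expressed the elementary Schlesinger transformations of twisted $\mathfrak{sl}_N$ connections on the torus through Belavin's elliptic $R$-matrix. We solve the problem for arbitrary integer shifts of the exponents and for unramified poles of any order. One block matrix built from $R$ decides whether the transformation exists and gives its multiplier. Its determinant, times explicit theta functions, is the $N$-th power of the $\tau$-quotient.

We then show that the logarithm of the $\tau$-quotient generates the transformation canonically, and that the construction quantizes exactly. Combined with the classical change of variables, the $k$-th power of the $\tau$-quotient intertwines solutions of the elliptic Knizhnik–Zamolodchikov equations at any complex level $k$, including the equation in the modulus.

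## 1 Introduction

This article concerns the discrete symmetries of the linear system

$$\frac{d\Psi}{d\lambda}=A(\lambda)\,\Psi \tag{1.1}$$

with a twisted meromorphic connection $A$ on the torus. A Schlesinger transformation multiplies $\Psi$ from the left and shifts the exponents at the poles $\lambda_j$ by integers. On the sphere, Jimbo and Miwa [15] showed that every such transformation changes the $\tau$-function by a finite determinant; see also [5, 13].

The twisted system on the torus is due to Takasaki [22]. Its elementary transformations, which raise one exponent and lower another, were constructed for $N=2$ in [17] and for all $N$ by Manojlović and Samtleben [20], together with their $\tau$-quotients. These results assume simple poles. They reach larger shifts only by iteration, in which each step depends on the output of the previous one. The paper [20] also raises the questions of canonicity and of quantum transformations between solutions of the elliptic Knizhnik–Zamolodchikov (KZ) equations in different representations.

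We give closed formulas for all shifts and answer both questions. Let the exponents at $\lambda_j$ be shifted by the traceless part of an integer diagonal matrix $D_j$. Put $m_j=\operatorname{tr}D_j$, assume $\sum m_j=0$, and let $\zeta=\sum m_j\lambda_j$. Our first result is

$$\Big(\frac{\widehat\tau}{\tau}\Big)^{N}=\text{const}\cdot\mathcal T,\qquad 
\mathcal T:=\frac{\theta(Nu)}{\theta(Nu+\zeta)}\;\prod_{i<j}E(\lambda_{ij})^{-m_im_j}\;\det M(u). \tag{1.2}$$

Here $\lambda_{ij}=\lambda_i-\lambda_j$, $E=\theta/\theta'(0)$, and $u$ is an auxiliary parameter on which $\mathcal T$ does not depend.

Suppose, for example, that one exponent is raised at each of $L$ points $y_b$ and one is lowered at each of $L$ other points $x_c$. Then $M$ consists of the $N\times N$ blocks

$$M_{bc}(u)=\sum_a\varphi_a(y_b-x_c,u)\;\sigma_a\,w_b\,v_c\,\sigma^a . \tag{1.3}$$

The vectors $w_b$ and $v_c$ are the corresponding right and left eigenvectors of the residues, and $\sum_a\varphi_a\,\sigma_a\otimes\sigma^a$ is Belavin's $R$-matrix [4]. The transformations of [20] are those for which $M$ has a single block.

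Our second result is that

$$\Phi(Y)\;\longmapsto\;\mathcal T^{\,k/N}\,\Phi(\widehat Y) \tag{1.4}$$

maps solutions of the elliptic KZ equations [8, 18] of level $k$ to solutions. Here $Y\mapsto\widehat Y$ is the classical action on the local expansions of $\Psi$. For a class of shifts which includes the elementary two-point ones, (1.4) acts on the usual equations with simple poles and changes the highest weights. Applied to $\Phi=1$, it gives explicit solutions at every level.

Several ingredients come from earlier work.

- The view of Belavin's matrix as the Cauchy kernel of a stable bundle goes back to Polishchuk [21].
- Our formula for the multiplier is a form of the matrix Fay identity of Ball and Vinnikov [3]. Related addition and variation formulas for non-abelian Cauchy kernels are in [11, 6].
- An auxiliary parameter like $u$ is used for untwisted connections in [7].
- Modifications of bundles are known to be symplectic [19], and $\tau$-functions are related to classical actions in [14].
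- It is known in general terms that spectral flow, or Hecke modification, acts on conformal blocks [9, 1]. Explicit formulas for $\mathfrak{sl}_2$ on the sphere are in [10, 1, 12].

To our knowledge, the formula (1.2), the explicit operator (1.4) on the torus, and the identification of its prefactor with a power of the classical $\tau$-quotient are new.

Section 2 sets up the isomonodromic system and its action form. Section 3 constructs the transformations and proves (1.2) and canonicity. Section 4 treats the quantum transformations. The appendix collects the elliptic functions.

## 2 Isomonodromic deformations on the torus

### 2.1 Schlesinger system

Let $\Gamma=\mathbb Z+\mu\mathbb Z$ with $\operatorname{Im}\mu>0$. Let $g,h\in GL_N$ satisfy $hg=e^{2\pi ie/N}gh$ for an integer $e$ prime to $N$. A meromorphic matrix function is called *$u$-twisted* if

$$f(\lambda+1)=g^{-1}f(\lambda)g,\qquad f(\lambda+\mu)=e^{-2\pi iu}\,h^{-1}f(\lambda)h, \tag{2.1}$$

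and *twisted* if it is $0$-twisted and traceless. The appendix shows the following.

**(P)** If $Nu\notin\Gamma$, there is exactly one $u$-twisted function with prescribed principal parts. There is exactly one twisted function with prescribed traceless principal parts.

We fix distinct points $\lambda_1,\dots,\lambda_n$ inside a period parallelogram, whose lower edge is the $a$-cycle, and write $t=(\lambda_1,\dots,\lambda_n,\mu)$. Unless stated otherwise, poles in $\lambda$ lie over these points. A prime denotes $\partial_\lambda$, and $z=\lambda-\lambda_j$ is the local coordinate.

For an elliptic function $q$ put

$$\langle q\rangle:=\sum_j \big(\operatorname{res}_{\lambda_j}q\big)\,d\lambda_j+\frac{d\mu}{2\pi i}\oint_a q\,d\lambda .$$

Let $b(\lambda)$ be a one-form in the parameters which is $1$-periodic in $\lambda$. Integration around the parallelogram gives

$$b(\lambda+\mu)=b(\lambda)-q\,d\mu\quad\Longrightarrow\quad\sum_j\operatorname{res}_{\lambda_j}(b+q\,d\lambda_j)=\langle q\rangle . \tag{2.2}$$

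A *frame* at $\lambda_j$ is a series $Y_j(z)\in SL_N(\mathbb C[[z]])$, and we write $G_j=Y_j(0)$. The differential $d$ in the parameters acts on frames at fixed $z$, and on functions of $\lambda$ at fixed $\lambda$.

Let $A$ be twisted, and assume that (1.1) has formal solutions $Y_j\,e^{Q_j}z^{T_j}$. This means that

$$Y_j^{-1}AY_j=Y_j^{-1}Y_j'+Q_j'+T_j/z . \tag{2.3}$$

Here $T_j$ and $Q_j$ are traceless and diagonal, $T_j$ is independent of $z$, and $Q_j$ is a polynomial in $1/z$ without constant term. This covers non-resonant simple poles with diagonalizable residue, where $Q_j=0$. It also covers higher poles whose leading coefficient has distinct eigenvalues.

In an isomonodromic family, $t$ and the $Q_j$ vary, the $T_j$ are constant, and $d\Psi=B\Psi$ with a traceless meromorphic one-form $B$. We use this condition in the form

$$\begin{gathered}B(\lambda+1)=g^{-1}Bg,\qquad B(\lambda+\mu)=h^{-1}(B-A\,d\mu)h,\\ dY_j\,Y_j^{-1}=B+A\,d\lambda_j-Y_j\,dQ_j\,Y_j^{-1}.\end{gathered} \tag{2.4}$$

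For simple poles, with the operators $r$ and $Z$ of the appendix,

$$A=\sum_j r(\lambda-\lambda_j)A_j,\qquad B=\sum_j\big(Z(\lambda-\lambda_j)A_j\,d\mu-r(\lambda-\lambda_j)A_j\,d\lambda_j\big).$$

The compatibility conditions then form the elliptic Schlesinger system of [22].

### 2.2 The $\tau$-function and the action

As in [16], the $\tau$-function is governed by the form

$$\omega=\tfrac12\langle\operatorname{tr}A^2\rangle-\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\big(Y_j^{-1}Y_j'\,dQ_j\big). \tag{2.5}$$

For simple poles, (2.2) gives $\omega=\sum H_i\,d\lambda_i+H_\mu\,d\mu$, where

$$H_i=\sum_{j\ne i}\operatorname{tr}\big(A_i\,r(\lambda_{ij})A_j\big),\qquad H_\mu=\tfrac12\sum_{i,j}\operatorname{tr}\big(A_i\,Z(\lambda_{ij})A_j\big), \tag{2.6}$$

and $d\ln\tau=\omega$ [22, 17]. The normalization of $H_\mu$ is fixed by $\partial_\mu H_i=\partial_iH_\mu$, and differs by a constant factor from the one printed in [20].

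For poles of any order, the $\tau$-quotient of two families means the exponential of a primitive of $\widehat\omega-\omega$. We shall prove that this difference is exact.

For an arbitrary family of twisted functions $A$ and frames $Y_j$, not subject to (2.3) or (2.4), define the action form

$$\Omega=\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\big(A\,dY_j\,Y_j^{-1}\big)-\tfrac12\langle\operatorname{tr}A^2\rangle . \tag{2.7}$$

For simple poles satisfying (2.3), it equals $\sum\operatorname{tr}(T_jG_j^{-1}dG_j)-\sum H_id\lambda_i-H_\mu d\mu$. At fixed $T_j$ the first sum is a potential of the Kirillov–Kostant form. Thus $\Omega$ is the Poincaré–Cartan form of the Schlesinger system.

On an isomonodromic family we have

$$\Omega=\omega. \tag{2.8}$$

Indeed, insert (2.4) into (2.7). By (2.2), the terms $B+A\,d\lambda_j$ contribute $\langle\operatorname{tr}A^2\rangle$. By (2.3), the remaining term gives the last sum in (2.5), since $\operatorname{tr}\big((Q_j'+T_j/z)\,dQ_j\big)$ has no residue.

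## 3 Multi-point Schlesinger transformations

Let $D_j=\operatorname{diag}(D_j^1,\dots,D_j^N)$ be integer matrices with traces $m_j$, where $\sum m_j=0$. Put

$$\bar D_j=D_j-\tfrac{m_j}{N}I,\qquad \zeta=\sum_j m_j\lambda_j,\qquad u_0=-\zeta/N .$$

A *multiplier* for given frames is a $u_0$-twisted function $F$ with two properties. It is holomorphic and invertible away from the $\lambda_j$, and each $FY_jz^{-D_j}$ is regular and invertible at $z=0$. Comparing divisors and periodicity factors gives

$$\det F=\text{const}\cdot\prod_j\theta(\lambda-\lambda_j)^{m_j}. \tag{3.1}$$

With $\bar F=F/\sqrt[N]{\det F}$, the transformation is

$$\widehat\Psi=\bar F\Psi,\qquad \widehat Y_j=\bar F\,Y_j\,z^{-\bar D_j},\qquad \widehat A=F(A+\Xi)F^{-1}, \tag{3.2}$$

where the twisted function $\Xi$ is the traceless part of $F^{-1}F'$. It preserves the $Q_j$ and replaces $T_j$ by $T_j+\bar D_j$. The monodromy matrices change only by $N$-th roots of unity.

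To construct $F$ we use two families of principal parts, written with the matrix units $e_{cp}$, $1\le c\le N$:

$$\psi_\alpha=z^{-\nu-1}e_{cp}\ \text{ at }\lambda_j,\quad 0\le\nu<-D_j^p;\qquad\quad
\chi_\beta=z^{-\nu-1}e_{qc}\ \text{ at }\lambda_i,\quad 0\le\nu<D_i^q .$$

The labels are $\alpha=(j,p,\nu,c)$ and $\beta=(i,q,\nu,c)$, and each principal part is zero at the other points. The two families have the same size because $\sum m_j=0$.

Let $Nu\notin\Gamma$. By (P) there are a unique $u$-twisted $f_\alpha$ and a unique $(-u)$-twisted $f^\beta$ such that $f_\alpha Y_j-\psi_\alpha$ and $Y_j^{-1}f^\beta-\chi_\beta$ are regular for all $j$. They are given explicitly by (A.4). We define

$$M_{\beta\alpha}(u)=\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\big(\chi_\beta\,f_\alpha Y_j\big). \tag{3.3}$$

Let $w_i^q(z)$ be the $q$-th column of $Y_i$, and $v_j^p(z)$ the $p$-th row of $Y_j^{-1}$. By (A.4), the $N\times N$ block of $M$ in position $(i,q,\nu),(j,p,\nu')$ is the coefficient of $z^\nu\tilde z^{\nu'}$ in

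$$\sum_a\varphi_a(\lambda_{ij}+z-\tilde z,\,u)\;\sigma_a\,w_i^q(z)\,v_j^p(\tilde z)\,\sigma^a . \tag{3.4}$$

For $i=j$ the polar part of (3.4) is $v_j^p(\tilde z)w_j^q(z)\,I/(z-\tilde z)$, which is regular because $p\neq q$. The blocks (1.3) are a special case of (3.4).

Below, $K_u(z)X=\operatorname{tr}_2\big(R_{12}(z,u)X_2\big)$ denotes the $R$-matrix viewed as an operator on matrices.

**Theorem 3.1.** *A multiplier exists if and only if $\det M(u)$ does not vanish identically in $u$. It is unique up to a scalar. In this case $M(u)$ is invertible whenever $Nu\notin\Gamma$ and $Nu+\zeta\notin\Gamma$, and for every matrix $X$*

$$K_{u-u_0}(\lambda-\lambda_0)\big[XF(\lambda_0)^{-1}\big]\,F(\lambda)=K_u(\lambda-\lambda_0)X+\sum_{\alpha,\beta}f_\alpha(\lambda)\,(M^{-1})_{\alpha\beta}\operatorname{tr}\big(f^\beta(\lambda_0)X\big). \tag{3.5}$$

*In particular, the residue of the right-hand side at $u=u_0$ is $\frac1N\operatorname{tr}\big(XF(\lambda_0)^{-1}\big)\,F(\lambda)$.*

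The residue gives both $F$ and $F^{-1}$ in closed form. For the elementary shifts, uniqueness identifies $\bar F$ with the normalized multipliers of [20].

**Proof:** Let $\mathcal N(u)$ be the space of $u$-twisted functions $f$ for which all $fY_jz^{-D_j}$ are regular. The principal parts of $fY_j$ then lie in the span of the $\psi_\alpha$. For $Nu\notin\Gamma$ it follows that $f=\sum c_\alpha f_\alpha$, and the remaining vanishing conditions read $Mc=0$. Hence $\mathcal N(u)\cong\ker M(u)$.

If $F$ exists, the map $f\mapsto fF^{-1}$ identifies $\mathcal N(u)$ with the holomorphic $(u-u_0)$-twisted functions. These vanish if $Nu+\zeta\notin\Gamma$, and they are constant scalars if $u=u_0$. This proves invertibility of $M$ and uniqueness of $F$.

**Existence:** Let $V$ be the vector bundle whose sections satisfy

$$y(\lambda+1)=g^{-1}y(\lambda),\qquad y(\lambda+\mu)=e^{-2\pi ie\lambda/N}h^{-1}y(\lambda).$$

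It has rank $N$ and degree $e$. Its endomorphisms are the holomorphic $0$-twisted functions, so it is indecomposable.

Let $L_u$ be the line bundle with periodicity factors $1$ and $e^{-2\pi iu}$. Let $V'$ be the modification of $V$ generated at $\lambda_j$ by the columns of $Y_jz^{-D_j}$; it depends only on finite jets of the frames. Then $\mathcal N(u)=\operatorname{Hom}(V',V\otimes L_u)$, and a multiplier is an isomorphism $V'\to V\otimes L_{u_0}$. These two bundles have the same determinant, because $\prod\theta(\lambda-\lambda_j)^{m_j}$ is a meromorphic section of $L_{Nu_0}$.

Suppose that $\mathcal N(u)=0$ for some $u$. If $V'$ were decomposable, one summand would have slope smaller than $e/N$, since $e$ and $N$ are coprime. By Riemann–Roch this summand would have a non-zero map to $V\otimes L_u$, which is impossible. So $V'$ is indecomposable.

By Atiyah's classification [2], an indecomposable bundle of coprime rank and degree on an elliptic curve is determined by its rank and determinant. Therefore $V'\cong V\otimes L_{u_0}$.

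**Proof of (3.5):** Put $f=K_u(\lambda-\lambda_0)X$. The residue theorem for the elliptic function $\operatorname{tr}(f^\beta f)$ gives

$$\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}(\chi_\beta fY_j)=-\operatorname{tr}\big(f^\beta(\lambda_0)X\big).$$

By (3.3), the right-hand side of (3.5) therefore satisfies the conditions at the $\lambda_j$ that define $\mathcal N(u)$. So does the left-hand side. Both sides are $u$-twisted and have a simple pole with residue $X$ at $\lambda_0$. Their difference lies in $\mathcal N(u)=0$.

The last assertion follows from $K_u(z)X=\frac{\operatorname{tr}X}{Nu}I+O(1)$ as $u\to0$. $\square$

Define $\mathcal T$ by (1.2), and put $S=\frac1N\ln\mathcal T$ where $\mathcal T\neq0$.

**Theorem 3.2.** *The function $\mathcal T$ does not depend on $u$. As a function of arbitrary frames and of $t$, it satisfies*

$$dS=\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\big(\Xi\,dY_j\,Y_j^{-1}\big)+\tfrac12\langle\operatorname{tr}\Xi^2\rangle . \tag{3.6}$$

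*For every family of twisted functions $A$ and frames, the transformation (3.2) gives*

$$\widehat\Omega-\Omega=dS . \tag{3.7}$$

*It maps isomonodromic families to isomonodromic families, and on these $\widehat\tau/\tau=\mathrm{const}\cdot\sqrt[N]{\mathcal T}$.*

By (3.7), Schlesinger transformations are time-dependent canonical transformations with generating function $\ln(\widehat\tau/\tau)$.

Two special cases illustrate the formula. For $N=1$ we have $\Xi=0$, and the constancy of $\mathcal T$ is Frobenius' evaluation of the elliptic Cauchy determinant. If $R$ is replaced by $\Pi/z$, with $\Pi$ the permutation operator, the blocks (3.4) become scalar and $\det M$ becomes the $N$-th power of the Jimbo–Miwa determinant.

**Proof:** If no multiplier exists, then $\mathcal T=0$ for all $u$. Otherwise, we compute $d\ln\det M$ with $u$ included among the parameters.

**Variation of $M$:** The principal part of $f_\alpha Y_j$ is constant, so $d(f_\alpha Y_j)$ is regular. In the differential of (3.3) we may therefore replace $\chi_\beta$ by $Y_j^{-1}f^\beta$. This gives

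$$dM_{\beta\alpha}=\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\Big(f^\beta\big(df_\alpha+f_\alpha'\,d\lambda_j+f_\alpha\,dY_jY_j^{-1}\big)\Big).$$

Differentiating (2.1) shows that $b=\operatorname{tr}(f^\beta df_\alpha)$ obeys

$$b(\lambda+\mu)=b(\lambda)-\operatorname{tr}(f^\beta f_\alpha')\,d\mu-2\pi i\operatorname{tr}(f^\beta f_\alpha)\,du .$$

Integrating around the parallelogram, as in (2.2), we obtain

$$dM_{\beta\alpha}=\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\big(f^\beta f_\alpha\,dY_jY_j^{-1}\big)+\big\langle\operatorname{tr}(f^\beta f_\alpha')\big\rangle+du\oint_a\operatorname{tr}(f^\beta f_\alpha)\,d\lambda . \tag{3.8}$$

**Contraction with $M^{-1}$:** Put $X=\sigma_a$ in (3.5), multiply from the left by $\sigma^a$, and sum over $a$. With $x=\lambda-\lambda_0$ and $U=Nu$, identity (A.6) gives

$$\sum_{\alpha,\beta}(M^{-1})_{\alpha\beta}\,f^\beta(\lambda_0)f_\alpha(\lambda)=\varphi\big(\tfrac xN,U+\zeta\big)\,F(\lambda_0)^{-1}F(\lambda)-\varphi\big(\tfrac xN,U\big)\,I . \tag{3.9}$$

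Let $J=F^{-1}F'$ and $\gamma=\operatorname{tr}J$. Then $J=\Xi+\gamma I/N$ and

$$F(\lambda_0)^{-1}F(\lambda)=I+xJ+\tfrac{x^2}{2}(J^2+J')+O(x^3).$$

Expanding (3.9) in $x$ by (A.1), we find

$$\sum(M^{-1})_{\alpha\beta}\,f^\beta f_\alpha=NJ+\big(E_1(U+\zeta)-E_1(U)\big)I,$$

$$\sum(M^{-1})_{\alpha\beta}\operatorname{tr}(f^\beta f_\alpha')=\tfrac N2\operatorname{tr}\Xi^2+\tfrac12\gamma^2+\tfrac N2\gamma'+E_1(U+\zeta)\,\gamma+\rho(U+\zeta)-\rho(U).$$

By (3.1), $\gamma=\sum m_jE_1(\lambda-\lambda_j)$. The integral $\oint_aE_1(\lambda-\lambda_j)\,d\lambda$ is the same for all $j$, so $\oint_a\gamma\,d\lambda=0$. Hence $\langle\gamma\rangle=d\zeta$, and clearly $\langle\gamma'\rangle=0$.

We insert these expressions into (3.8) and use $\operatorname{tr}(dY_jY_j^{-1})=0$. The terms with $E_1$ and $\rho$ add up to

$$E_1(U+\zeta)\,d(U+\zeta)-E_1(U)\,dU+\frac{\rho(U+\zeta)-\rho(U)}{2\pi i}\,d\mu=d\ln\frac{\theta(U+\zeta)}{\theta(U)} .$$

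Therefore

$$d\ln\det M=N\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\big(\Xi\,dY_jY_j^{-1}\big)+\tfrac N2\langle\operatorname{tr}\Xi^2\rangle+\tfrac12\langle\gamma^2\rangle+d\ln\frac{\theta(U+\zeta)}{\theta(U)} . \tag{3.10}$$

**The scalar factor:** We claim that

$$\tfrac12\langle\gamma^2\rangle=d\ln\prod_{i<j}E(\lambda_{ij})^{m_im_j}. \tag{3.11}$$

The $d\lambda_j$ components agree, because $\frac12\operatorname{res}_{\lambda_j}\gamma^2=m_j\sum_{i\ne j}m_iE_1(\lambda_{ji})$.

For the $d\mu$ component, put $b=\gamma\sum_jm_j(\partial_\mu\ln\theta)(\lambda-\lambda_j)$. The periodicity factor $e^{2\pi i\zeta}$ of (3.1) does not depend on $\mu$, so $b(\lambda+\mu)=b(\lambda)-\gamma^2$. Consequently

$$\frac1{2\pi i}\oint_a\gamma^2d\lambda=\sum_j\operatorname{res}_{\lambda_j}b=\sum_{i\ne j}m_im_j\,\partial_\mu\ln\theta(\lambda_{ij})+\sum_jm_j^2\,\partial_\mu\ln\theta'(0).$$

Since $\sum m_j^2=-\sum_{i\ne j}m_im_j$, this proves (3.11). Equations (3.10) and (3.11) give (3.6). The right-hand side of (3.6) contains no $du$, so $\mathcal T$ is independent of $u$.

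**Proof of (3.7):** By Theorem 3.1, $F$ can locally be chosen holomorphic in the parameters. Let $\Upsilon$ be the traceless part of $F^{-1}dF$. Differentiating (2.1) and (3.2) gives

$$\begin{gathered}\Upsilon(\lambda+1)=g^{-1}\Upsilon g,\qquad\Upsilon(\lambda+\mu)=h^{-1}(\Upsilon-\Xi\,d\mu)h,\\ d\widehat Y_j\,\widehat Y_j^{-1}=F\big(\Upsilon+\Xi\,d\lambda_j+dY_jY_j^{-1}\big)F^{-1}.\end{gathered} \tag{3.12}$$

We substitute this into (2.7) and apply (2.2) to $b=\operatorname{tr}\big((A+\Xi)\Upsilon\big)$. The result is

$$\widehat\Omega=\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\big((A+\Xi)\,dY_jY_j^{-1}\big)+\big\langle\operatorname{tr}\big((A+\Xi)\Xi\big)\big\rangle-\tfrac12\big\langle\operatorname{tr}(A+\Xi)^2\big\rangle .$$

By (3.6) this equals $\Omega+dS$.

Finally, (3.12) shows that (2.4) is preserved, with $\widehat B=F(B+\Upsilon)F^{-1}$. Hence (2.8) applies to both families, and $\widehat\omega-\omega=dS$. $\square$

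Write $s_D$ for the map $(Y,t)\mapsto(\widehat Y,t)$, which is defined up to $N$-th roots of unity. Multipliers compose, so $s_{-D}$ inverts $s_D$. Applying (3.7) twice gives, locally,

$$S_{D+D'}=S_D+S_{D'}\circ s_D+\text{const}. \tag{3.13}$$

Every shift admits a multiplier for generic $(Y,t)$. For an elementary two-point shift, the single block behaves like $(vw)I/\lambda_{ij}$ as the two points approach each other, so $\mathcal T\not\equiv0$. Any $D$ is a sum of such shifts, after adding a marked point if $n=1$. Each of them is invertible between dense open sets, so their composite is defined on a non-empty open set.

## 4 Quantum Schlesinger transformations

Let $\Phi$ be a local holomorphic function of $t$ and of finitely many Taylor coefficients of the frames. By (P), there is a unique twisted function $\mathcal A(\lambda)\Phi$ such that

$$d\Phi=d_t\Phi+\sum_j\operatorname{res}_{\lambda_j}\operatorname{tr}\big((\mathcal A\Phi)\,dY_jY_j^{-1}\big), \tag{4.1}$$

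where $d_t$ is the differential at fixed frames. Thus $\mathcal A(\lambda)$ is a matrix of vector fields, which quantizes $A(\lambda)$.

For a traceless matrix function $W$, put

$$\operatorname{Div}W=\sum_{a\ne0}\operatorname{tr}(\sigma_a\mathcal A)\operatorname{tr}(\sigma^aW),\qquad \operatorname{tr}\mathcal A^2\,\Phi=\operatorname{Div}(\mathcal A\Phi),$$

with all factors taken at the same $\lambda$. The function $\operatorname{tr}\mathcal A^2\,\Phi$ is elliptic in $\lambda$. The elliptic KZ equations of level $k$ are

$$\nabla\Phi=0,\qquad \nabla:=\kappa\,d_t-\tfrac12\langle\operatorname{tr}\mathcal A^2\rangle,\qquad\kappa=k+N. \tag{4.2}$$

If $\Phi$ depends on the frames only through the $G_j$, then $\mathcal A=\sum r(\lambda-\lambda_j)\mathcal A_j$, where $\operatorname{tr}(X\mathcal A_j)$ is the derivative along $G_j\mapsto e^{\epsilon X}G_j$. In this case (4.2) reads

$$\kappa\,\partial_i\Phi=H_i\Phi,\qquad\kappa\,\partial_\mu\Phi=H_\mu\Phi,$$

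with $\mathcal A_j$ in place of $A_j$ in (2.6). No term with $j=i$ appears in $H_i$, because $\varphi_a(z,0)\varphi_{-a}(z,0)$ is even in $z$. These are the equations of [8, 18], with $\mathfrak{sl}_N$ acting on functions on the group. Dependence on higher Taylor coefficients corresponds to higher poles.

Fix a shift $D$ and local branches of $s=s_D$ and $S$. Write $s^*\Phi=\Phi\circ s$.

**Theorem 4.1.** *For every $k\in\mathbb C$, every shift $D$ and every $\Phi$,*

$$\nabla\big(\mathcal T^{k/N}s^*\Phi\big)=\mathcal T^{k/N}\,s^*(\nabla\Phi). \tag{4.3}$$

*In particular, $\mathcal T^{k/N}$ solves the elliptic KZ equations of level $k$.*

By (3.13), these operators are invertible and compose like the shifts, up to constants and the centre of $SL_N$. For $\Phi=e^{-\kappa\mathcal W}$ and $\kappa\to\infty$, (4.2) becomes the Hamilton–Jacobi equation of $\Omega$. The operator then sends $\mathcal W$ to $s^*\mathcal W-S$, in accordance with (3.7). The only quantum correction is that the exponent of the $\tau$-quotient is $k$ rather than $\kappa$.

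**Proof:** We have $\mathcal T^{k/N}=e^{kS}$. Put $\Phi_1=s^*\Phi$ and $C=F^{-1}s^*(\mathcal A\Phi)F$. Insert (3.12) into (4.1) and apply (2.2) to $\operatorname{tr}(C\Upsilon)$. Together with (3.6), this gives

$$\begin{aligned}\mathcal A\Phi_1&=C,& d_t\Phi_1&=s^*d_t\Phi+\langle\operatorname{tr}(\Xi C)\rangle,\\ \mathcal AS&=\Xi,& d_tS&=\tfrac12\langle\operatorname{tr}\Xi^2\rangle .\end{aligned} \tag{4.4}$$

It remains to compute $\operatorname{Div}C$ and $\operatorname{Div}\Xi$. All sums over $a$ below omit $a=0$.

**Variation of the multiplier:** Fix a regular point $\lambda_0$ and $X\in\mathfrak{sl}_N$. Let $\xi(\lambda)=r(\lambda-\lambda_0)X$, and let $\delta_X$ be the variation $\delta_XY_j=\xi Y_j$ at fixed $t$. By (4.1) and the residue theorem,

$$\operatorname{tr}\big(X\mathcal A(\lambda_0)\big)=-\delta_X .$$

Let $\Upsilon_X$ be the traceless part of $F^{-1}\delta_XF$, and put $\widehat\xi=F(\Upsilon_X+\xi)F^{-1}$. By (3.12), $\widehat\xi$ is twisted and regular at every $\lambda_j$. Its only pole is at $\lambda_0$, so (P) gives

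$$\Upsilon_X=F^{-1}\widehat\xi F-\xi,\qquad \widehat\xi(\lambda)=r(\lambda-\lambda_0)\big[F(\lambda_0)XF(\lambda_0)^{-1}\big]. \tag{4.5}$$

Write $r(x)=1/x+r_0+O(x)$. At $\lambda=\lambda_0$ we obtain

$$\Upsilon_X=[X,\Xi]+F^{-1}\,r_0\big[FXF^{-1}\big]\,F-r_0X .$$

The operators $r(x)$ and $r_0$ are diagonal in the basis $\sigma_a$, and $\sigma^a$ commutes with $\sigma_a$. Moreover, $\sum\sigma^a\otimes\sigma_a$ is invariant under conjugation. Both $r_0$ terms therefore drop out of the following sum, and the adjoint Casimir remains:

$$\sum_a[\sigma^a,\Upsilon_{\sigma_a}]=\sum_a\big[\sigma^a,[\sigma_a,\Xi]\big]=2N\,\Xi . \tag{4.6}$$

**Computation of $\operatorname{Div}C$:** The derivatives act either on $s^*(\mathcal A\Phi)$ or on $F^{\pm1}$. For the first contribution, apply the first identity in (4.4) to the entries of $\mathcal A\Phi$. By invariance of $\sum\sigma^a\otimes\sigma_a$, the result is $s^*(\operatorname{tr}\mathcal A^2\Phi)$.

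The second contribution is $-\sum_a\operatorname{tr}\big(\sigma^a[C,\Upsilon_{\sigma_a}]\big)$. By (4.6) we get

$$\operatorname{Div}C=s^*(\operatorname{tr}\mathcal A^2\Phi)+2N\operatorname{tr}(\Xi C). \tag{4.7}$$

**Computation of $\operatorname{Div}\Xi$:** From (4.5),

$$\delta_X\Xi=\Upsilon_X'+[\Xi,\Upsilon_X]=F^{-1}\widehat\xi'F-\xi'-[\Xi,\xi].$$

Put $X=\sigma_a$ and contract with $\sigma^a$. The commutator drops out as before. With $x=\lambda-\lambda_0$, and with $\operatorname{Tr}$ the trace of operators on $\mathfrak{sl}_N$, we find

$$\sum_a\operatorname{tr}\big(\sigma^a\,\delta_{\sigma_a}\Xi(\lambda)\big)=\operatorname{Tr}\Big(r'(x)\,\big(\operatorname{Ad}(F(\lambda_0)F(\lambda)^{-1})-1\big)\Big).$$

The adjoint operator here is $\exp\operatorname{ad}\eta$, with $\eta=-xF\Xi F^{-1}+O(x^2)$. We also have

$$r'(x)=-x^{-2}+O(1),\qquad \operatorname{Tr}\operatorname{ad}\eta=0,\qquad \operatorname{Tr}(\operatorname{ad}\eta)^2=2N\operatorname{tr}\eta^2 .$$

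The limit $x\to0$ is therefore $-N\operatorname{tr}\Xi^2$. Since $\operatorname{tr}(X\mathcal A)=-\delta_X$, we conclude that

$$\operatorname{Div}\Xi=N\operatorname{tr}\Xi^2. \tag{4.8}$$

**Proof of (4.3):** By (4.4), $\mathcal A(e^{kS}\Phi_1)=e^{kS}(C+k\,\Xi\,\Phi_1)$. The Leibniz rule, (4.7) and (4.8) then give

$$e^{-kS}\operatorname{tr}\mathcal A^2\,(e^{kS}\Phi_1)=s^*(\operatorname{tr}\mathcal A^2\Phi)+2\kappa\operatorname{tr}(\Xi C)+k\kappa\,\Phi_1\operatorname{tr}\Xi^2 .$$

Again by (4.4),

$$e^{-kS}\,d_t(e^{kS}\Phi_1)=s^*d_t\Phi+\langle\operatorname{tr}(\Xi C)\rangle+\tfrac k2\,\Phi_1\langle\operatorname{tr}\Xi^2\rangle .$$

In the combination (4.2) all terms containing $\Xi$ cancel, which proves (4.3). The last assertion is the case $\Phi=1$. $\square$

A general shift introduces dependence on higher Taylor coefficients of the frames. We now describe shifts that stay within the equations with simple poles.

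Say that $\Phi(G_1,\dots,G_n;t)$ has *weights* $\Lambda_j\in\mathbb C^N/\mathbb C(1,\dots,1)$ if

$$\Phi(\dots,G_jy,\dots)=\prod_p (y_{pp})^{\Lambda_j^p}\;\Phi(\dots,G_j,\dots)$$

for all upper triangular $y\in SL_N$ near the identity. This is the Borel–Weil realization of representations with highest weights $\Lambda_j$, extended to arbitrary complex weights.

Choose integers $0\le l_j<N$ with $\sum l_j\equiv0 \pmod N$. Let $D_j$ be $\operatorname{diag}(1,\dots,1,0,\dots,0)$, with $l_j$ ones, plus an integer multiple of $I$, chosen so that $\sum m_j=0$. Let $c_j\in SL_N$ be a scalar multiple of the permutation matrix that moves the first $l_j$ columns to the end.

**Theorem 4.2.** *Let $\Phi$ have weights $\Lambda_j$, and put $\widehat G_j=\widehat Y_j(0)$. Then*

$$\widetilde\Phi=\mathcal T^{k/N}\,\Phi\big(\widehat G_1c_1,\dots,\widehat G_nc_n;t\big)$$

*depends on the frames only through the $G_j$, and has weights*

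$$\widetilde\Lambda_j=\big(\Lambda_j^{N-l_j+1}+k,\dots,\Lambda_j^N+k,\ \Lambda_j^1,\dots,\Lambda_j^{N-l_j}\big). \tag{4.9}$$

*It solves the elliptic KZ equations of level $k$ if and only if $\Phi$ does.*

**Proof:** Right multiplication by $c_j$ commutes with $\nabla$. The last assertion therefore follows from Theorem 4.1 and the invertibility of $s$.

Now omit the index $j$, and replace $Y$ by $Yy$, where $y\in SL_N(\mathbb C[[z]])$ and $y(0)$ is upper triangular with diagonal $(y_1,\dots,y_N)$. The series $\widehat y=z^Dyz^{-D}$ is regular and invertible. So $F$ is unchanged, and $\widehat Y$ becomes $\widehat Y\widehat y$. The matrix $c^{-1}\widehat y(0)c$ is upper triangular with diagonal $(y_{l+1},\dots,y_N,y_1,\dots,y_l)$.

The logarithmic derivative of (3.2) reads

$$Y^{-1}\Xi Y=z^{-D}\,\widehat Y^{-1}\widehat Y'\,z^{D}+\bar D/z-Y^{-1}Y'.$$

Take a variation $\delta Y=YX(z)$ with $X(0)$ upper triangular. Then $z^DXz^{-D}$ is regular, and (3.6) gives $\delta S=\operatorname{tr}\big(\bar DX(0)\big)$. Thus $e^{kS}$ is multiplied by $(y_1\cdots y_l)^k$.

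Together these facts give (4.9). The case $y(0)=I$ shows that $\widetilde\Phi$ does not depend on the higher Taylor coefficients. $\square$

The elementary two-point transformation of [20] is the case $l=1$ at one pole and $l=N-1$ at another, after a suitable ordering of the eigenvalues. For $N=2$, (4.9) replaces the spin $J$ by $k/2-J$ at an even number of points.

As an example, take $\mathcal T$ with the blocks (1.3). Then $\mathcal T^{k/N}$ solves the equations with weight $(k,0,\dots,0)$ at the points $y_b$ and $(0,\dots,0,-k)$ at the points $x_c$. The function $\mathcal T$ is a homogeneous polynomial of degree $N$ in each $w_b$ and each $v_c$. When $k$ is a positive multiple of $N$, this solution therefore takes values in a tensor product of $k$-th symmetric powers of the vector representation and of its dual.

## A Appendix: Elliptic functions and the $R$-matrix

Let $\theta$ be the odd Jacobi theta function, which satisfies

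$$\theta(z+1)=-\theta(z),\qquad\theta(z+\mu)=-e^{-\pi i\mu-2\pi iz}\theta(z),\qquad 4\pi i\,\partial_\mu\theta=\theta''.$$

Put $E=\theta/\theta'(0)$ and $E_1=\theta'/\theta$. The Kronecker function and its expansion are

$$\varphi(z,u)=\frac{\theta'(0)\,\theta(z+u)}{\theta(z)\,\theta(u)}=\frac1z+E_1(u)+z\,\rho(u)+O(z^2), \tag{A.1}$$

where

$$\rho(u)=2\pi i\,\partial_\mu\ln\theta(u)-\frac{\theta'''(0)}{6\,\theta'(0)} .$$

The function $\varphi$ is symmetric in its arguments. It has periodicity factors $1$ and $e^{-2\pi iu}$ in $z$.

The monomials in $g$ and $h$ give a basis $\sigma_a$ of the $N\times N$ matrices, labelled by $a=(a_1,a_2)\in(\frac1N\mathbb Z/\mathbb Z)^2$, with $\sigma_0=I$ and

$$g^{-1}\sigma_ag=e^{2\pi ia_2}\sigma_a,\qquad h^{-1}\sigma_ah=e^{-2\pi ia_1}\sigma_a .$$

The dual basis for the trace form is $\sigma^a=\sigma_a^{-1}/N$. Up to a scalar factor, Belavin's $R$-matrix with deformation parameter $Nu$ is

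$$R(z,u)=\sum_a\varphi_a(z,u)\,\sigma_a\otimes\sigma^a,\qquad\varphi_a(z,u)=e^{2\pi ia_2z}\,\varphi(z,u+a_1+a_2\mu). \tag{A.2}$$

The associated operators on matrices are

$$\begin{gathered}K_u(z)X=\sum_a\varphi_a(z,u)\,\sigma_a\operatorname{tr}(\sigma^aX),\qquad r(z)X=\sum_{a\ne0}\varphi_a(z,0)\,\sigma_a\operatorname{tr}(\sigma^aX),\\ Z(z)X=\frac1{2\pi i}\sum_{a\ne0}\partial_u\varphi_a(z,0)\,\sigma_a\operatorname{tr}(\sigma^aX).\end{gathered} \tag{A.3}$$

The function $K_u(z)X$ is $u$-twisted and has a simple pole with residue $X$ at $z=0$. For traceless $X$, the function $r(z)X$ is twisted and has the same pole. The function $Z(z)X$ is regular at $z=0$ and satisfies $Z(z+\mu)X=h^{-1}\big(Z(z)X-r(z)X\big)h$.

Derivatives of $K_u$ and $r$ realize all principal parts, which proves the existence statements in (P). In particular, for $\alpha$ located at $\lambda_j$ and $\beta$ located at $\lambda_i$,

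$$\begin{aligned}f_\alpha(\lambda)&=\operatorname{res}_{z=0}K_u(\lambda-\lambda_j-z)\big[\psi_\alpha(z)Y_j(z)^{-1}\big],\\ f^\beta(\lambda)&=\operatorname{res}_{z=0}K_{-u}(\lambda-\lambda_i-z)\big[Y_i(z)\chi_\beta(z)\big].\end{aligned} \tag{A.4}$$

For uniqueness, take the $\sigma_a$-component of a holomorphic $u$-twisted function and multiply it by $e^{-2\pi ia_2\lambda}$. The product has periodicity factors $1$ and $e^{-2\pi i(u+a_1+a_2\mu)}$. Its Fourier series shows that it vanishes unless $u+a_1+a_2\mu\in\Gamma$. For $u=0$, only a constant multiple of $I$ survives.

Finally, we need the averaging identity

$$\sum_a\varphi_a(z,u)=N\,\varphi(z/N,Nu). \tag{A.5}$$

As functions of $u$, both sides have periodicity factors $1$ and $e^{-2\pi iz/N}$ for the lattice $\Gamma/N$. Modulo this lattice, both have a single simple pole with residue $1$ at $u=0$. They therefore agree for generic $z$, and hence for all $z$.

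Since $\sum_a\sigma^a\otimes\sigma_a$ is the permutation operator, $\sum_a\sigma^a\otimes\sigma_aW=\sum_aW\sigma^a\otimes\sigma_a$ for every matrix $W$. With $\sigma^a\sigma_a=I/N$, identity (A.5) yields

$$\sum_a\sigma^a\,K_u(z)[\sigma_aW]=\varphi(z/N,Nu)\,W . \tag{A.6}$$

## References

[1] R. Abedin, G. Felder, R. Windesheim, *Hecke modifications of conformal blocks outside the critical level*, arXiv:2509.02368.

[2] M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. (3) 7 (1957) 414–452.

[3] J. A. Ball, V. Vinnikov, *Zero-pole interpolation for matrix meromorphic functions on a compact Riemann surface, and a matrix Fay trisecant identity*, arXiv:alg-geom/9712028.

[4] A. A. Belavin, *Dynamical symmetry of integrable quantum systems*, Nucl. Phys. B180 (1981) 189–200.

[5] M. Bertola, M. Cafasso, *Darboux transformations and random point processes*, arXiv:1401.4752.

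[6] M. Bertola, G. Ruzza, *Integrable kernels on Riemann surfaces, Riemann–Hilbert problems, and Fredholm determinants*, arXiv:2612.00372.

[7] F. Del Monte, H. Desiraju, P. Gavrylenko, *Isomonodromic tau functions on a torus as Fredholm determinants, and charged partitions*, arXiv:2011.06292.

[8] P. Etingof, *Representations of affine Lie algebras, elliptic r-matrix systems, and special functions*, Commun. Math. Phys. 159 (1994) 471–502.

[9] J. Fuchs, C. Schweigert, *The action of outer automorphisms on bundles of chiral blocks*, Commun. Math. Phys. 206 (1999) 691–736.

[10] G. Giribet, *On spectral flow symmetry and Knizhnik–Zamolodchikov equation*, arXiv:hep-th/0508019.

[11] E. Gómez González, F. J. Plaza Martín, *Addition formulae for non-abelian theta functions and applications*, arXiv:math/0008005.

[12] S. Iguri, N. Kovensky, J. H. Toro, *Solving spectral flow in AdS₃: from covering maps to pencils*, arXiv:2611.15070.

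[13] M. Ishikawa, T. Mano, T. Tsuda, *Determinant structure for τ-function of holonomic deformation of linear differential equations*, arXiv:1706.08373.

[14] A. R. Its, A. Prokhorov, *On some Hamiltonian properties of the isomonodromic tau functions*, Rev. Math. Phys. 30 (2018) 1840008.

[15] M. Jimbo, T. Miwa, *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II*, Physica D2 (1981) 407–448.

[16] M. Jimbo, T. Miwa, K. Ueno, *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I*, Physica D2 (1981) 306–352.

[17] D. Korotkin, N. Manojlović, H. Samtleben, *Schlesinger transformations for elliptic isomonodromic deformations*, arXiv:solv-int/9910010.

[18] G. Kuroki, T. Takebe, *Twisted Wess–Zumino–Witten models on elliptic curves*, arXiv:q-alg/9612033.

[19] A. Levin, M. Olshanetsky, A. Zotov, *Hitchin systems – symplectic Hecke correspondence and two-dimensional version*, Commun. Math. Phys. 236 (2003) 93–133.

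[20] N. Manojlović, H. Samtleben, *Schlesinger transformations and quantum R-matrices*, arXiv:nlin/0112016.

[21] A. Polishchuk, *Classical Yang–Baxter equation and the A∞-constraint*, Adv. Math. 168 (2002) 56–95.

[22] K. Takasaki, *Gaudin model, KZ equation, and isomonodromic problem on torus*, arXiv:hep-th/9711058.
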